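\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\opt}{\textrm{\sc OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cp}{\textbf{Cut-and-Pack}}

\begin{document}

\title{Minimizing Maximum Flow Time with Setup Times:\\ The Approximation Threshold is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \emph{offline} scheduling on one machine with family setup times. Jobs are released over time, each job belongs to a family, and the machine needs a setup whenever it turns to a new family. The goal is to minimize the maximum flow time. Divakaran and Saks \cite{DS11} proved that this problem is NP-hard and gave a constant-factor algorithm. The best constant was not known, and an approximation scheme had not been ruled out. We determine the approximability of the problem.
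\begin{itemize}
\item For every fixed $\eps>0$ we give a deterministic polynomial-time $(2+\eps)$-approximation. It handles arbitrary job sizes, arbitrary setup times and any number of families, and it uses no extra speed.
\item For every fixed $\eps>0$ we prove that a $(2-\eps)$-approximation is NP-hard, even if every job and every setup takes one unit of time.
\end{itemize}
\end{abstract}

\section{Introduction}

We study a machine that must be reconfigured when it changes from one kind of work to another. There are $n$ jobs, partitioned into \emph{families}. Job $j$ has a release time $r_j\ge0$ and a size $p_j>0$, and family $f$ has a setup time $s_f\ge0$. All of these are integers. The machine is available from time $0$ and performs one operation at a time, without preemption. A schedule is a sequence of \emph{batches}. A batch of family $f$ is a setup of length $s_f$ followed by one or more jobs of $f$, none of which starts before its release. The machine may idle between operations. If job $j$ completes at time $C_j$, its \emph{flow time} is $C_j-r_j$. We wish to minimize the largest flow time, a problem denoted by $1|r_j,s_f|F_{\max}$. It models a production line that is retooled between products, or a server that loads data before it answers the queries on that data.

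Without setups, first-in first-out (FIFO) is optimal \cite{BCM98}. With setups, a scheduler has to make some jobs wait so that they can share a batch with later ones. Divakaran and Saks \cite{DS11}, in work first circulated in 2001, gave an $O(1)$-competitive online algorithm and showed that the offline problem is NP-hard. To our knowledge, these have remained the only general bounds on its approximability. Nearby problems suggest that there might be an approximation scheme. Schemes are known for family setups when the objective is makespan with release times \cite{YLNC06}, or maximum delivery time without release times \cite{W98}. A scheme is also known for maximum flow time in broadcast scheduling with unit pages \cite{IS15}, where requests share a transmission much as jobs share a setup.

The difficulty with maximum flow time is that small losses add up. The time horizon can be far longer than the optimal value $F^*$, and the machine can be busy throughout. An algorithm that occasionally wastes one tiny setup then falls further and further behind. In particular, one cannot divide the horizon into blocks and pay for new setups at each boundary. We show that the instance can be divided with no additional setups, provided some jobs may wait about $2F^*$.

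\begin{theorem}\label{thm:alg}
For every $\eps\in(0,1)$ there is a deterministic $(2+\eps)$-approximation algorithm for $1|r_j,s_f|F_{\max}$. Its running time is $(n/\eps)^{O(1/\eps^4)}$ times a polynomial in the input length.
\end{theorem}

The proof uses an observation from the analysis of FIFO in broadcast scheduling by Chekuri, Im and Moseley \cite{CIM09}: once a request has waited for time $F^*$, the optimum has already paid for a transmission that serves it. They use this to charge the transmissions of FIFO to distinct transmissions of the optimum. We use it to postpone a batch of the optimum to a predictable position, which separates the earlier jobs of its family from the later ones. Different families are separated at different times, so that little work is displaced at any moment. What remains is a chain of packing problems, each with a constant number of bins. We solve these by the usual dynamic program over rounded load vectors \cite{HS76}.

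\medskip\noindent{\bf Hardness of Approximation:}
The factor $2$ lost in this postponement cannot be avoided.

\begin{theorem}\label{thm:hard}
For every fixed $\eps\in(0,1)$ it is NP-hard to approximate $1|r_j,s_f|F_{\max}$ within $2-\eps$. This holds even if $p_j=s_f=1$ for all jobs and families and the release times are polynomially bounded.
\end{theorem}

Consider a family whose jobs arrive one at a time, about $F^*$ apart. An efficient schedule serves them in pairs, and there are two ways to form the pairs. The family therefore stores a bit for as long as we like, while using almost none of the machine. We make many such bits interact so that the number of setups encodes a cut problem. The bits survive until the allowed flow time reaches about $2F^*$, when three jobs can share a batch. Two ingredients of the reduction have been used before. Dexter et al.\ \cite{D25} fix the position of a batch by releasing two jobs one flow-time bound apart. Guo et al.\ \cite{GLLZ} repeat an instance so that a small excess of work accumulates into a large delay.

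\begin{remark}
Our definition allows a setup to begin before the first job of its batch is released. Both theorems also hold for \emph{non-anticipatory} setups, where this is forbidden. The reduction needs no change, and Appendix~\ref{app:non} gives the small change to the algorithm.
\end{remark}

Theorem~\ref{thm:hard} also applies to scheduling language-model queries with prefix reuse. In the linear-cost case of the model of \cite{D25}, a query cannot start before it arrives, and its processing time is its length minus the length of the prefix it shares with the preceding query. It is shown there that minimizing the maximum latency exactly is NP-hard. Encode each of our unit jobs by two tokens, one naming its family and one unique to the job. This reproduces non-anticipatory unit setups, so that problem too is hard to approximate within $2-\eps$.

\medskip\noindent{\bf Other Related Work:}
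The complexity of sequencing with family setups was studied by Bruno and Downey \cite{BD78} and by Monma and Potts \cite{MP89}. Schutten, van de Velde and Zijm \cite{SVZ96} gave a branch-and-bound method for maximum lateness with release times and family setups. Our objective is the case in which due dates equal release times. M\"acker et al.\ \cite{MMMR17} considered the non-clairvoyant online problem and showed that the best ratio of a greedy-like algorithm is $\Theta(\sqrt n)$. In broadcast scheduling FIFO is $2$-competitive for maximum flow time \cite{CEGK11,CIM09}. Guo et al.\ \cite{GLLZ} extended constant competitiveness to a delivery problem on trees, and proved polynomial hardness of approximation on general metrics. Their hardness comes from the traveling salesman problem, which has no counterpart when setups are sequence-independent.

\medskip\noindent{\bf Organization:}
Section~\ref{sec:alg} contains the algorithm and Section~\ref{sec:hard} the lower bound. They can be read independently. Two routine arguments appear in the appendix.

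\medskip\noindent{\bf Notation:}
We write $\opt$ for a fixed optimal schedule and $F^*$ for its maximum flow time. The \emph{span} of a batch is the interval from the start of its setup to the completion of its last job. Spans of different batches have disjoint interiors. A \emph{slot} is an interval $[t,t+1]$ with $t$ an integer.

\section{Minimizing the Maximum Flow Time within $2+\eps$}\label{sec:alg}

Fix $K=2+\lceil 8/\eps\rceil$. Call an instance \emph{rounded} if its release times are integers and its sizes and setup times are multiples of $1/(2n)$. Scaling and binary search give the following reduction, which we prove in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
Suppose a procedure, given a rounded instance, either fails or returns a schedule with maximum flow time at most $2K+3$, and never fails when $F^*\le K$. Then polynomially many calls to it yield a $(2+\eps)$-approximation.
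\end{lemma}

For the rest of this section the instance is rounded. We take all operations of $\opt$ to start at multiples of $1/(2n)$, with each setup ending when the first job of its batch begins. To arrange this, start every operation as early as the order allows and then move the setups to the right.

\subsection{Schedules as Packings}

A \emph{bin} is an interval $[x,y]$, possibly of length zero, whose endpoints are multiples of $1/(2n)$. It is labeled either \emph{mixed}, or \emph{pure} for one family. In a sequence of bins, a pure bin is \emph{opening} unless the bin just before it is pure for the same family. The sequence is a \emph{frame} if each bin starts no earlier than the previous one ends, and the gap before each opening bin of family $f$ has length at least $s_f$. For the first bin these conditions are measured from time $0$.

Suppose each family is partitioned into sets called \emph{chunks}. A \emph{$G$-packing} assigns every job to a bin of a frame, subject to two conditions.
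\begin{enumerate}
\item[(i)] If job $j$ is assigned to $[x,y]$, then $r_j\le x$ and $y\le r_j+G$. If the bin is pure, then $j$ belongs to its family.
\item[(ii)] The \emph{load} of each bin is at most its length. The load is the total size of the jobs in the bin, plus, if the bin is mixed, one setup time for every chunk that has a job in it.
\end{enumerate}

\begin{lemma}\label{lem:sound}
For any choice of chunks, a $G$-packing yields a schedule with maximum flow time at most $G$.
\end{lemma}
\begin{proof}
Inside a mixed bin, run one batch for each chunk present. Perform a setup at the end of the gap before each opening bin, and run the jobs of each pure bin inside that bin. Omit any setup that is followed by no job. Everything fits by (ii), and by (i) job $j$ runs within $[r_j,r_j+G]$.
\end{proof}

Conversely, $\opt$ can be described with few bins per unit of time. The \emph{index} of a bin $[x,y]$ is $\lfloor x\rfloor$.

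\begin{lemma}\label{lem:opt}
Suppose $F^*\le K$, and take the whole families as chunks. There is a $K$-packing with no empty bin in which each index has at most one mixed bin and at most three pure bins. The mixed bin of index $t$, denoted $M_t$, lies in $[t,t+1]$ and holds only families with $s_f\le1$. Moreover,
\begin{equation}\label{eq:window}
t-K+1\le r_j\le t\qquad\text{for every job $j$ in a bin of index $t$.}
\end{equation}
\end{lemma}
\begin{proof}
Call a batch of $\opt$ short if its span lies in a slot, and long otherwise. The short batches in $[t,t+1]$ are consecutive. If there are any, let $M_t$ be the smallest interval containing their spans, and assign their jobs to it.

Now take a long batch. Each of its jobs that does not run within a single slot becomes a pure bin by itself. Its other jobs are grouped by slot, and each group becomes a pure bin extending from the start of its first job to the end of its last. An opening bin is the first bin of its batch, so the gap before it contains a setup. Thus the bins form a frame and (ii) holds.

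A long batch with a job inside $[t,t+1]$ has $t$ or $t+1$ in the interior of its span, so there are at most two such batches. At most one job starts in $[t,t+1)$ and ends after $t+1$. Hence at most three pure bins have index $t$.

A job in a bin of index $t$ starts before $t+1$ and completes after $t$. Release times are integers, so (\ref{eq:window}) follows. For a bin inside a slot, (\ref{eq:window}) implies (i). Every other bin is the execution interval of its only job, and so satisfies (i) as well.
\end{proof}

\subsection{Cutting the Families}

We want chunks that are confined to short periods of time, so that a dynamic program can pack a chunk and then forget it. The danger is that a mixed bin holds two chunks of one family and is charged two setups. We choose the chunks so that this can be avoided.

Divide the time axis into \emph{segments} $[u,u+4K)$, where $u$ is a multiple of $4K$. Let $R=24K$ and $L=4KR$. For each integer $b$, \emph{block} $b$ is the interval $[bL,(b+1)L)$, which consists of $R$ segments. For a family $f$ and a segment $S$, let $w(f,S)=0$ if no job of $f$ is released in $S$. Otherwise let $w(f,S)$ be the total size of those jobs plus $\min\{s_f,1\}$.

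Fix a block, and let $W(f)$ be the sum of $w(f,S)$ over its segments. Family $f$ is \emph{light} in this block if $W(f)\le R/2$, and \emph{heavy} otherwise. We assign the light families to segments of the block one at a time. The \emph{weight} of a segment $S$ is the sum of $w(f,S)$ over the families assigned to it so far. Family $f$ goes to a segment of least weight among those with $w(f,S)\le 2W(f)/R$. At least $R/2$ segments qualify, by averaging. Ties are broken by a fixed rule, so the assignment depends only on the instance.

\begin{lemma}\label{lem:spread}
If $F^*\le K$, then each block has at most $12K$ heavy families, and each segment has final weight at most $2$.
\end{lemma}
\begin{proof}
$\opt$ runs the jobs released in $S=[u,u+4K)$ during $[u,u+5K]$. Every family among them, except the one that runs first, also has a complete setup in that interval. Therefore $\sum_f w(f,S)\le5K+1\le6K$, and $\sum_fW(f)\le6KR$. This bounds the number of heavy families.

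The total weight of the segments of a block never exceeds $(2/R)\cdot6KR=12K$. So the segment chosen for a light family $f$ has weight at most $12K/(R/2)=1$ when it is chosen, and $f$ adds at most $2W(f)/R\le1$.
\end{proof}

Let $Z_b$ be a set of integers in block $b$. It is meant to be the set of indices of the mixed bins in that block, and the algorithm will try all possibilities. Given $Z_b$, define a \emph{cut} $z(f,b)$ for every family $f$. If $f$ is heavy in block $b$, let $z(f,b)=bL$. If $f$ is light and is assigned to $[u,u+4K)$, there are two cases.
\begin{itemize}
\item If no job of $f$ is released in $[u+K,u+2K)$, let $z(f,b)=u+K-1$.
\item Otherwise, call the first such job in the input the \emph{anchor} of $f$ in block $b$, and let $a$ be its release time. Let $z(f,b)$ be the largest element of $\{a\}\cup(Z_b\cap[a,a+K))$.
\end{itemize}
In all cases
\begin{equation}\label{eq:cut}
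bL\le z(f,b)<(b+1)L-K.
\end{equation}
From now on the chunks are the sets $\{j\in f: z(f,b)<r_j\le z(f,b+1)\}$. We call these, as $f$ varies, the \emph{$b$-chunks}. They are determined by $Z_b$ and $Z_{b+1}$.

The next lemma is the core of the analysis. Let $H=8L^2$.

\begin{lemma}\label{lem:structure}
If $F^*\le K$, then for some choice of the sets $Z_b$ there is a $(2K+3)$-packing whose frame is a concatenation of lists $\mathcal B_b$, in increasing order of $b$, with the following properties. The list $\mathcal B_b$ has at most $H$ bins. They lie in $[bL,(b+2)L]$ and hold only jobs of $(b-1)$-chunks and $b$-chunks. The list is empty if no job is released in block $b-1$ or block $b$.
\end{lemma}
\begin{proof}
Start with the packing of Lemma~\ref{lem:opt}. Bins keep their original indices throughout the proof. Let $\mathcal B_b$ consist of the bins whose index is in block $b$, and let $Z_b$ be the set of indices of the mixed ones. The last assertion of the lemma follows from (\ref{eq:window}).

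Call $f$ \emph{exceptional} in block $b$ if it is heavy there, or if its anchor is in a pure bin. By (\ref{eq:window}), the bin of an anchor belongs to $\mathcal B_b$. There are at most $3L$ pure bins in $\mathcal B_b$, so at most $12K+3L\le4L$ families are exceptional. We modify the packing in three steps.

\smallskip\noindent\emph{Step 1: moving jobs.}
Do the following for every block $b$ and every family $f$ that has an anchor and is not exceptional in $b$. Let $S=[u,u+4K)$ be the segment of $f$, let $a$ be the release time of the anchor, and let $M_t$ be the bin of the anchor. Then $t\in Z_b\cap[a,a+K)$. Hence $z=z(f,b)$ is the index of a mixed bin, and
\begin{equation}\label{eq:tz}
a\le t\le z\le a+K-1.
\end{equation}
Move into $M_z$ all jobs of $f$ in $M_t$. Also move into $M_z$ all jobs of $f$ that are released by time $z$ and lie in mixed bins of index greater than $z$.

By (\ref{eq:window}), the moved jobs are released in $[t-K+1,z]$, and the bins involved have indices in $[t,z+K-1]$. Both intervals lie in $S$, because $u+K\le a<u+2K$. In particular, the moves for different pairs $(f,b)$ involve different jobs, and the moves for different blocks involve different bins.

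We transfer bin length along with the jobs. A moved job $j$ takes $p_j$ units from its old bin to $M_z$. If $t<z$, a further $s_f$ units go from $M_t$, which no longer holds any job of $f$, to $M_z$. Every bin is still long enough for its jobs and, if it is mixed, for one setup per family present. Since $s_f\le1$, the length transferred for $(f,b)$ is at most $w(f,S)$. By Lemma~\ref{lem:spread}, the total length transferred within any segment is at most $2$.

\smallskip\noindent\emph{Step 2: repositioning bins.}
Lay out the bins with their new lengths, keeping their order and the lengths of all gaps. The displacement of an endpoint is the net length transferred across it. Indices are nondecreasing along the frame, and each transfer joins two bins whose indices lie in the same segment. So all transfers across a given endpoint belong to one segment, and its displacement lies in $[-2,2]$. Now shift the entire frame right by $2$. Every endpoint ends up between $0$ and $4$ to the right of its original position.

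A job that was not moved satisfies (i) with $G=K+4\le2K+3$. Let $j$ be a job moved into $M_z$, and let $[x,y]$ be the new position of that bin. Then $r_j\le z\le x$. Using (\ref{eq:tz}) and $r_j\ge t-K+1$, we also get
\[
y\le z+5\le t+K+4\le r_j+2K+3.
\]

Every job in $\mathcal B_b$ is released in $(bL-K,(b+1)L)$. By (\ref{eq:cut}) it belongs to a $(b-1)$-chunk or a $b$-chunk. We claim that if $f$ is not exceptional in $b$, then no mixed bin of $\mathcal B_b$ holds jobs of $f$ from both sides of $z=z(f,b)$. If $f$ has an anchor, then after Step 1 its jobs in mixed bins of index at most $z$ are released by time $z$, and its jobs in later mixed bins are released after $z$. If $f$ has no anchor, then none of its jobs in $\mathcal B_b$ was moved. Two of its jobs on opposite sides of the cut are released more than $K$ apart, and by (\ref{eq:window}) they do not share a bin. This proves the claim.

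\smallskip\noindent\emph{Step 3: separating exceptional families.}
Take each mixed bin of $\mathcal B_b$ and each family $f$ present in it that is exceptional in $b$. From the front of the bin, split off a gap of length $s_f$ followed by a pure bin just long enough for the jobs of $f$. What remains stays a mixed bin, even if its length is zero. The result is a frame, and (i) still holds because each job is now in a subinterval of its former bin.

Each family in a mixed bin now contributes a single chunk, so (ii) holds. The list $\mathcal B_b$ has at most $4L+L\cdot4L\le H$ bins. The original bins had length at most $K$, so all bins of $\mathcal B_b$ lie in $[bL,(b+1)L+K+4]\subseteq[bL,(b+2)L]$.
\end{proof}

\subsection{Finding a Packing}

Call block $b$ \emph{live} if some job is released in block $b-1$, $b$ or $b+1$. There are at most $3n$ live blocks. If some $b$-chunk is nonempty, then blocks $b$ and $b+1$ are both live, by (\ref{eq:cut}). We set $Z_b=\emptyset$ for blocks that are not live.

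A \emph{state} for a live block $b$ consists of:
\begin{itemize}
\item a set $Z_b$ and a list of at most $H$ bins in $[bL,(b+2)L]$;
\item a division of the length of each bin into a \emph{left share} and a \emph{right share}, both nonnegative multiples of $1/(2n)$;
\item a \emph{predecessor}, which is either absent or a bin in $[b'L,(b'+2)L]$ for some live $b'<b$.
\end{itemize}
We require the bins of the list to obey the rules for a frame when placed after the predecessor, or after time $0$ if the predecessor is absent. It must be absent for the first live block. The \emph{last bin} of a state is the last bin of its list, or its predecessor (possibly absent) if the list is empty.

States of successive live blocks $b<b'$ are \emph{compatible} if two conditions hold. First, the predecessor of the second state is the last bin of the first. Second, if $b'=b+1$, the $b$-chunks can be packed into the right shares of the first state and the left shares of the second. In this packing, condition (i) with $G=2K+3$ refers to the whole bin, and condition (ii) is imposed on each share separately.

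\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{center}\textbf{Algorithm}: \cp\end{center}
\begin{itemize}
\item In each live block, assign the light families to segments and list all states.
\item Find, by dynamic programming, one state per live block such that successive states are compatible. Fail if there is no such sequence.
\item Concatenate the lists of bins, combine the packings that witness compatibility, and output the schedule of Lemma~\ref{lem:sound}.
\end{itemize}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:dp}
\cp\ meets the requirements of Lemma~\ref{lem:round} and uses $(nK)^{O(K^4)}$ arithmetic operations.
\end{lemma}
\begin{proof}
The lists of a compatible sequence concatenate to a frame. Every nonempty chunk is packed exactly once, and the load of a bin is the sum of the loads of its two shares. We thus obtain a $(2K+3)$-packing, and Lemma~\ref{lem:sound} applies.

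If $F^*\le K$, take the sets $Z_b$ and the lists $\mathcal B_b$ of Lemma~\ref{lem:structure}. Only live blocks have nonempty lists. Let the left share of a bin of $\mathcal B_b$ be its load from $(b-1)$-chunks, and let the right share be the rest of its length. With the actual predecessors, this is a compatible sequence, so the algorithm does not fail.

A block has $2^L(nL)^{O(H)}$ states. To test compatibility, process the jobs of the $b$-chunks one at a time, chunk by chunk, trying each of the at most $2H$ shares for each job. It suffices to remember the load of every share and the set of shares that the current chunk has already used. These take at most $(4nL+1)^{2H}2^{2H}$ values. Since $L=O(K^2)$ and $H=O(K^4)$, the bound follows.
\end{proof}

Lemmas~\ref{lem:round} and~\ref{lem:dp} together give Theorem~\ref{thm:alg}.

\section{Lower Bound for Unit Jobs and Unit Setups}\label{sec:hard}

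We reduce from the following form of maximum cut, which is NP-complete \cite{Y78}: given a graph of maximum degree three and an integer $k$, decide whether some two-coloring of the vertices has at most $k$ monochromatic edges. We first rewrite it as a problem whose objective counts batches. We then build the scheduling instance and analyze its schedules.

\subsection{An Intermediate Problem}

A \emph{diagram} has \emph{gadgets} $1,\dots,N$. Each gadget has two \emph{left ports} and two \emph{right ports}, numbered $0$ and $1$ on each side. Every port is attached to exactly one \emph{link}, and each link $\lambda$ carries a positive integer $h(\lambda)$. Links are of two kinds. A \emph{wire} joins a right port of a gadget $g$ to a left port of a gadget $g'>g$, and has $h=4(g'-g)-2$. A \emph{stub} is attached to a single port and has $h\in\{1,2\}$.

A vector $x\in\{0,1\}^N$ \emph{selects} left port $x_g$ and right port $1-x_g$ of each gadget $g$. Let $\alpha_x(\lambda)$ be the number of selected ports of $\lambda$, and define
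\[
\cost(x)=\sum_\lambda\left\lceil\frac{h(\lambda)+\alpha_x(\lambda)}2\right\rceil .
\]

\begin{lemma}\label{lem:diagram}
Given a diagram and an integer $B$ bounded by a polynomial in $N$, it is NP-hard to decide whether $\cost(x)\le B$ for some $x$.
\end{lemma}
\begin{proof}
Take two copies of the input graph, join each vertex of odd degree to its twin, and delete isolated vertices. The least number of monochromatic edges exactly doubles, since the copies can be colored oppositely. All degrees are now two or four. Orient the edges along Euler tours, so that at most two edges enter and at most two leave each vertex.

Call a link \emph{odd} if $h(\lambda)+\alpha_x(\lambda)$ is odd, and \emph{even} otherwise. Exactly $2N$ ports are selected, so
\[
\cost(x)=N+\tfrac12\sum_\lambda h(\lambda)+\tfrac12\,(\text{number of odd links}).
\]
A wire from right port $i$ of $g$ to left port $i'$ of $g'$ is even exactly when
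\begin{equation}\label{eq:wire}
x_g+x_{g'}\equiv i+i'+1\pmod2.
\end{equation}

Create a gadget for each vertex, and three gadgets $a_e,b_e,c_e$ for each edge $e=(u,v)$. Number all the $c_e$ first, then the vertices, then the $a_e$, and then the $b_e$. Add the wires $(u,a_e)$, $(a_e,b_e)$, $(c_e,b_e)$ and $(c_e,v)$, using distinct ports. The orientation guarantees that enough ports exist. Only one right port of $a_e$ is needed, and we choose it so that the eight port numbers of these four wires have an odd sum.

Adding the four congruences (\ref{eq:wire}) gives $x_u+x_v\equiv1$. So at least one of the four wires is odd when $x_u=x_v$. Conversely, for any $x_u$ and $x_v$ we can set the values at $a_e,b_e,c_e$ to make the first three wires even. The fourth is then odd exactly when $x_u=x_v$.

Each gadget has zero or two ports left over. If it has two, attach stubs to them and choose their values of $h$ so that exactly one is odd when $x_g=0$. Changing $x_g$ changes the parity of both, so exactly one is odd for every $x$.

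Therefore the minimum cost equals the least number of monochromatic edges in the input graph plus an integer $C$ that we can compute. Set $B=C+k$.
\end{proof}

\subsection{The Scheduling Instance}

Fix a diagram and a bound $B$. Let $\mu=\sum_\lambda h(\lambda)$ and $A=\mu+B$. Let $T$ be the least even integer with $T\ge3(A+1)/\eps$. Put $t_g=4gT$ for each gadget $g$, and let $D_0=4(N+1)T$. All jobs and setups have length one. A \emph{round} consists of the following jobs.
\begin{itemize}
\item Gadget $g$ has two \emph{trains}, numbered $0$ and $1$. Each train has $T$ jobs, released at times $t_g,t_g+1,\dots,t_g+T-1$. The ports of train $i$ are left port $i$ and right port $i$.
\item Link $\lambda$ has $h(\lambda)$ single jobs called \emph{markers}, released at consecutive multiples of $T$. If $\lambda$ is attached to a right port of $g$, its first marker is released at $t_g+2T$. If it is attached to a left port of $g$, its last marker is released at $t_g-T$. In each case we call this job the marker \emph{of the port}. For a wire, the two rules agree and name different markers, by the choice of $h$.
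\item A \emph{filler} job is released at each even time in $[0,D_0)$ that lies in none of the intervals $[t_g,t_g+2T)$.
\end{itemize}

Each filler is a family by itself. The other families are the connected components obtained by joining every train to the links at its two ports. Such a family is a sequence of \emph{elements}, each a marker or a train, in order of time. Wires lead to higher-numbered gadgets, so the two trains of a gadget are in different families. Say that a marker begins and ends at its release time, and that a train of $g$ begins at $t_g$ and ends at $t_g+T$. Then each element begins exactly $T$ after the previous element of its family ends.

The trains, the fillers and the setups of the fillers take total time exactly $D_0$. Let $D=D_0+A$. This leaves room for the $\mu$ markers and $B$ further setups. The instance consists of $2T$ rounds, shifted by $0,D,\dots,(2T-1)D$, and different rounds use different families. Its size and its release times are polynomially bounded.

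\begin{lemma}\label{lem:yes}
If $\cost(x)\le B$ for some $x$, then $F^*\le T+A+1$, even with non-anticipatory setups.
\end{lemma}
\begin{proof}
We schedule the first round within $[0,D]$ and repeat this schedule for the others. Each train has one selected port. Batch the train with the marker of that port. The remaining $h(\lambda)-\alpha_x(\lambda)$ markers of each link are consecutive. Batch them in consecutive pairs, leaving at most one alone. The number of batches other than fillers is
\[
\sum_\lambda\left(\alpha_x(\lambda)+\left\lceil\frac{h(\lambda)-\alpha_x(\lambda)}2\right\rceil\right)=\cost(x).
\]

Pretend at first that the markers and the setups of these batches take no time. Run train $x_g$ during $[t_g,t_g+T]$, preceded by its marker. Run train $1-x_g$ during $[t_g+T,t_g+2T]$, followed by its marker. Both trains run in order of release. A filler released at $\tau$ is set up and run during $[\tau,\tau+2]$. These batches tile $[0,D_0]$, and no multiple of $T$ is interior to any of them. So each batch consisting only of markers can be inserted between them, at the release time of its last marker. No job starts before its release, no setup starts before the first job of its batch is released, and all flow times are at most $T+1$.

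Now restore the true lengths, keeping the order of the operations. This inserts at most $\mu+B=A$ units of work. Every completion is delayed by at most $A$, and the round ends by time $D$.
\end{proof}

For the converse, fix a schedule with maximum flow time at most $G=2T-A-1$. Define the \emph{overhead} of a round to be the number of its non-filler batches plus the idle time inside their spans. The spans of all batches of a round have total length at least $D_0+\mu$ plus its overhead. The schedule ends before time $2TD+2T=2T(D_0+\mu+B+1)$. Hence some round has overhead less than $B+1$. In the next two lemmas we consider only the non-filler batches of this round, and we measure time from its start. There are at most $B$ such batches.

\begin{lemma}\label{lem:merge}
No batch contains jobs from two non-consecutive elements of its family.
\end{lemma}
\begin{proof}
Suppose a batch contains a job of an element ending at time $\tau$ and a job of a later, non-consecutive element beginning at time $\tau'$. Let $q$ be the number of trains strictly between these elements. Then $\tau'-\tau\ge2T+qT$, so the interval $I=[\tau+G,\tau']$ has length at least $qT+A+1$.

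The first job completes by $\tau+G$, and the second starts no earlier than $\tau'$. Thus $I$ lies in the span of the batch, after its setup. Only jobs of the elements strictly between the two can run during $I$, since earlier ones are complete and later ones are not yet released. These jobs have total size at most $qT+\mu$. So the span contains at least $A+1-\mu=B+1$ idle time, contrary to the choice of the round.
\end{proof}

\begin{lemma}\label{lem:no}
There is a vector $x$ with $\cost(x)\le B$.
\end{lemma}
\begin{proof}
No two trains are consecutive elements. By Lemma~\ref{lem:merge}, each batch therefore consists of
\begin{enumerate}
\item[(a)] one or two markers of one link, or
\item[(b)] some jobs of one train together with the marker of one of its ports, or
\item[(c)] some jobs of one train and nothing else.
\end{enumerate}
In case (b) we say that the port is \emph{used}. Call a port \emph{available} if it is used or if its train has a batch of kind (c). Every train has an available port.

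We claim that each gadget $g$ has a value $i$ for which left port $i$ and right port $1-i$ are both available. Suppose not. Since each of the two trains has an available port, either both right ports or both left ports are unavailable.

If both right ports are unavailable, each train lies entirely in one batch, together with a marker released at $t_g-T$. The earlier of these two batches contains a job released at $t_g+T-1$, so it ends no earlier than $t_g+T$. The marker in the later batch then has flow time more than $2T$. If both left ports are unavailable, each train lies entirely in one batch, together with a marker released at $t_g+2T$. The earlier batch ends after $t_g+2T$, and the later one contains a job released at $t_g$. Again some flow time exceeds $2T$. This proves the claim. Let $x_g$ be such a value $i$.

Let $\beta(\lambda)$ be the number of used ports of link $\lambda$, and let $\gamma(\lambda)$ be the number of its ports that are selected but not used. The markers of $\lambda$ occupy at least
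\[
\beta(\lambda)+\left\lceil\frac{h(\lambda)-\beta(\lambda)}2\right\rceil=\left\lceil\frac{h(\lambda)+\beta(\lambda)}2\right\rceil
\]
batches of kinds (a) and (b), and no batch has markers of two links. A selected port is available, so if it is not used then its train has a batch of kind (c). Each train has only one selected port, so there are at least $\sum_\lambda\gamma(\lambda)$ batches of kind (c). Since $\alpha_x\le\beta+\gamma$,
\[
\cost(x)\le\sum_\lambda\left(\left\lceil\frac{h(\lambda)+\beta(\lambda)}2\right\rceil+\gamma(\lambda)\right)\le B.\qedhere
\]
\end{proof}

We have shown that $F^*\le T+A+1$ if some vector has cost at most $B$, and that $F^*>2T-A-1$ otherwise. Our choice of $T$ gives $(2-\eps)(T+A+1)\le2T-A-1$. A $(2-\eps)$-approximation would therefore decide the problem of Lemma~\ref{lem:diagram}, and Theorem~\ref{thm:hard} follows.

\section{Conclusion}

Unless $\mathrm P=\mathrm{NP}$, the approximation threshold for maximum flow time on one machine with family setups is exactly $2$. Below this ratio, a family can carry a bit across the whole horizon. Above it, families can be cut into short pieces without additional setups.

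Several questions remain. Our bounds do not decide whether the ratio $2$ itself can be attained, and the exponent in the running time grows quickly as $\eps$ decreases. The algorithm is offline, and we do not know how close to $2$ an online algorithm can come. Finally, setups may be nested in a tree, as they are for prefix reuse with long prompts. The lower bound applies to that problem, but our way of cutting families does not. Is the threshold still $2$ there?

\begin{thebibliography}{99}

\bibitem{BCM98} M.~A. Bender, S. Chakrabarti and S. Muthukrishnan. Flow and stretch metrics for scheduling continuous job streams. In \emph{SODA}, 1998.

\bibitem{BD78} J. Bruno and P. Downey. Complexity of task sequencing with deadlines, set-up times and changeover costs. \emph{SIAM J. Comput.}, 7:393--404, 1978.

\bibitem{CEGK11} J. Chang, T. Erlebach, R. Gailis and S. Khuller. Broadcast scheduling: algorithms and complexity. \emph{ACM Trans. Algorithms}, 7(4), 2011.

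\bibitem{CIM09} C. Chekuri, S. Im and B. Moseley. Minimizing maximum response time and delay factor in broadcast scheduling. In \emph{ESA}, 2009.

\bibitem{D25} G. Dexter, S. Tang, A. Fatahibaarzi, Q. Song, T. Dharamsi and A. Gupta. LLM query scheduling with prefix reuse and latency constraints. In \emph{NeurIPS}, 2025. arXiv:2502.04677.

\bibitem{DS11} S. Divakaran and M. Saks. An online algorithm for a problem in scheduling with set-ups and release times. \emph{Algorithmica}, 60:301--315, 2011. Earlier version: DIMACS Technical Report 2001-50.

\bibitem{GLLZ} X. Guo, S. Li, K. Luo and Y. Zhang. Online food delivery to minimize maximum flow time. arXiv:2110.15772, 2021.

\bibitem{HS76} E. Horowitz and S. Sahni. Exact and approximate algorithms for scheduling nonidentical processors. \emph{J. ACM}, 23:317--327, 1976.

\bibitem{IS15} S. Im and M. Sviridenko. New approximations for broadcast scheduling via variants of $\alpha$-point rounding. In \emph{SODA}, 2015.

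\bibitem{MMMR17} A. M\"acker, M. Malatyali, F. Meyer auf der Heide and S. Riechers. Non-clairvoyant scheduling to minimize max flow time on a machine with setup times. In \emph{WAOA}, 2017. arXiv:1709.05896.

\bibitem{MP89} C.~L. Monma and C.~N. Potts. On the complexity of scheduling with batch setup times. \emph{Oper. Res.}, 37:798--804, 1989.

\bibitem{SVZ96} J.~M.~J. Schutten, S.~L. van de Velde and W.~H.~M. Zijm. Single-machine scheduling with release dates, due dates and family setup times. \emph{Management Sci.}, 42:1165--1174, 1996.

\bibitem{W98} G.~J. Woeginger. A polynomial-time approximation scheme for single-machine sequencing with delivery times and sequence-independent batch set-up times. \emph{J. Scheduling}, 1:79--87, 1998.

\bibitem{Y78} M. Yannakakis. Node- and edge-deletion NP-complete problems. In \emph{STOC}, 1978.

\bibitem{YLNC06} J.~J. Yuan, Z.~H. Liu, C.~T. Ng and T.~C.~E. Cheng. Single machine batch scheduling problem with family setup times and release dates to minimize makespan. \emph{J. Scheduling}, 9:499--513, 2006.

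\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

\begin{proof}
Given an integer $F\ge1$, scale time so that $F$ becomes $K-2$. Round release times up to integers, round sizes and setup times up to multiples of $1/(2n)$, and call the procedure.

Suppose the original optimum is at most $F$. Delay the scaled optimal schedule by $1$, and then lengthen its operations to their rounded values, pushing later operations to the right. There are at most $2n$ operations, so this adds at most $1$ more to any completion time. The result respects the rounded release times and has maximum flow time at most $K$. So the procedure succeeds.

Whenever the procedure succeeds, its start times are feasible for the unrounded instance, and flow times measured from the unrounded releases are at most $2K+4$. In the original units this is
\[
\frac{2K+4}{K-2}\,F=\Bigl(2+\frac8{K-2}\Bigr)F\le(2+\eps)F.
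\]

The original optimum $F^*$ is a positive integer. It is at most $\sum_f\sum_{j\in f}(p_j+s_f)$, as FIFO with one batch per job shows. Binary search therefore finds an integer $F$ at which the procedure succeeds, such that either $F=1$ or the procedure fails at $F-1$. In both cases $F\le F^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg} for Non-Anticipatory Setups}\label{app:non}

\begin{proof}
The proofs of Lemmas~\ref{lem:round} and~\ref{lem:spread} apply as written. Add a third condition to the definition of a packing: every opening bin $[x,y]$ of a family $f$ must hold a job released by time $x-s_f$. In Lemma~\ref{lem:sound}, run that job first. Setups inside a mixed bin are already non-anticipatory, since all of its jobs are released by its start.

The packing of Lemma~\ref{lem:opt} satisfies the new condition, because the setup before an opening bin starts at $x-s_f$ in $\opt$. Steps 1 and 2 of Lemma~\ref{lem:structure} leave the contents of pure bins unchanged, and no bin ends up to the left of its original position. Step 3 does not change which of the old pure bins are opening. Each gap it creates lies inside a former mixed bin, whose jobs were all released by the start of that bin. So the condition is preserved.

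Finally, let a state specify, for each opening bin, which of its two shares must supply the required job. That share must face an adjacent live block. The compatibility test keeps one more bit per share, recording whether such a job has been placed there. This multiplies the running time by $2^{O(H)}$.
\end{proof}

\end{document}
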